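# The exact weak-adhesion law for an elastic half-space on a Gaussian rough surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast roughness destroys the adhesion between an elastic half-space and a rigid Gaussian surface. The model is that of Johnson, Kendall and Roberts: an obstacle problem for the half-Laplacian in which each unit of contact area releases an energy $w$. The contact set is arbitrary, and no asperity approximation is made. For stationary Gaussian surfaces with finite range of dependence and Hurst exponent $H\in(1/2,1]$, we prove that the effective work of adhesion equals $\exp(-(c+o(1))\,w^{-2H/(2H-1)})$ as $w\to0$, and we identify $c$ by a cell formula. For differentiable surfaces the cell problem is solved explicitly. The exponent is then $2$, instead of the value $4/3$ given by the Fuller–Tabor model.

**Keywords:** adhesive contact, rough surfaces, fractional obstacle problems, stochastic homogenization, Gaussian extremes, Palm measures.

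**MSC 2020:** 74M15, 74Q05, 35R11, 49J55, 60G60, 60G70.

## 1. Introduction

### 1.1. Overview

This paper concerns an elastic half-space that adheres to a rigid, randomly rough surface of height $h:\mathbb R^2\to\mathbb R$. The normal displacement $u$ of the elastic boundary satisfies $u\ge h$. The elastic energy that it stores over a region $A$ is

$$
\mathcal D(u,A)=\frac{E^*}{16\pi}\iint_{A\times A}\frac{|u(x)-u(y)|^2}{|x-y|^3}\,dx\,dy, \tag{1.1}
$$

where $E^*$ is the contact modulus. In the theory of Johnson, Kendall and Roberts (JKR) [JKR], contact releases an energy $w$ per unit area. The *effective work of adhesion* is the largest net gain per unit nominal area:

$$
w_{\rm eff}=\lim_{\Lambda\to\infty}\frac1{\Lambda^2}\,\mathbb E\sup_{u\ge h}\Big(w\,|\{u=h\}\cap Q_\Lambda|-\mathcal D(u,Q_\Lambda)\Big),\qquad Q_\Lambda=(0,\Lambda)^2 .
$$

It is the work needed to separate the bodies reversibly. A flat surface has $w_{\rm eff}=w$, while a little roughness can reduce adhesion by orders of magnitude. The problem of finding the law of this decay goes back to Fuller and Tabor [FT].

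Let $h$ be a stationary Gaussian field with variance $\sigma^2$ and finite range of dependence. Suppose that $\mathbb E|h(x)-h(0)|^2\sim\sigma^2|x/\ell|^{2H}$ as $x\to0$, with $H\in(1/2,1]$. We prove that

$$
\log\frac{w_{\rm eff}}{w}=-\frac{1+o(1)}2\left(\omega_H\,\frac{E^*\sigma^2}{w\,\ell}\right)^{\frac{2H}{2H-1}}\qquad\text{as }w\to0, \tag{1.2}
$$

where $\omega_H\in(0,\infty)$ depends only on $H$.

### 1.2. A short review of the literature

Fuller and Tabor [FT] replaced the surface by independent spherical asperities of one fixed radius with Gaussian heights, and applied the JKR solution to each. Their model and its extensions are discussed in [Gr]. It neglects elastic interactions. It also depends on an asperity radius, which a self-affine surface does not have.

Persson and Tosatti [PT] subtracted from $w$ the elastic energy of complete contact. This describes small roughness, the regime opposite to (1.2). Persson [Pe] then gave an approximate theory of partial contact.

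For forces of finite range, Pastewka and Robbins [PR] questioned the Fuller–Tabor picture on the basis of simulations, and proposed a criterion involving slopes and curvatures. Other approximate theories assign the main role to the height variance and the long wavelengths [JTB, VAPC]. The survey [CJPB] describes this debate. Most recently, Ciavarella [Ci] described the problem scale by scale through Burgers' equation, and showed within that description that the effective work of adhesion never vanishes.

To our knowledge, neither the exponent nor the constant in (1.2) has been derived from the elastic problem, for any $H$.

On the analytic side, the problem is close to homogenization with small obstacles [CM]. Giunti, Höfer and Velázquez [GHV] treated clustering obstacles by splitting them into a separated family and a negligible remainder. Deangelis, Focardi and Zeppieri [DFZ] did this for fractional energies, using a hard-core thinning and the Palm calculus of the thinned configuration. We use this technique in Sections 4.1 and 4.4. The description of high Gaussian excursions that we need is due to Pickands [Pi] and Berman [Be]. The normalization in our cell formula is that of Dieker and Yakir [DY].

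### 1.3. Main contributions and method of proof

Take $E^*=\sigma=\ell=1$, and suppose that the elastic boundary stays near a high level $\lambda$. The summits near this level are far apart. They have width $\lambda^{-1/H}$, and their heights differ from $\lambda$ by amounts of order $1/\lambda$. At this scale the work of adhesion becomes $\omega=w\lambda^{2-1/H}$.

Tall summits must be compressed and cost energy, whereas lower ones release energy by sticking. The mean balance $g(\omega)$ changes sign at $\omega_H$. Adhesion therefore pays only above the level $\lambda=(\omega_H/w)^{H/(2H-1)}$, where the summit density is roughly $e^{-\lambda^2/2}$. This gives (1.2).

The difficulty is to show that nothing better happens at lower levels, where there is exponentially more area to touch. We cut the range of $u$ into windows by truncation, as in Maz'ya's method [Ma], and study each window on its own length scale. A hard-core thinning selects the isolated excursions of $h$, and their energies add up. This yields a sharp inequality between contact area and elastic energy (Proposition 4.8).

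That inequality can fail near rare plateaus, and our bound on their probability is too weak to discard them. We pay for their contact instead with the energy needed to descend to them from the surrounding summits (Lemma 4.6).

The results concern energy minimizers. We make no claim about metastable states or hysteresis in pull-off experiments, and the finite range of dependence is used in the proof.

## 2. Preliminaries and notation

### 2.1. Basic notation

We write $|S|$ for the area of $S$, $B_r(x)$ for an open disc, $B_r=B_r(0)$, and $(f)_Q$ for the mean of $f$ on a square $Q$. Constants $c,C>0$ depend only on the law of $h$ unless a subscript indicates otherwise.

The standard Gaussian tail $\Psi$ satisfies

$$
\Psi(s)\sim\frac{e^{-s^2/2}}{s\sqrt{2\pi}}\quad(s\to\infty),\qquad \Psi(s+t)\le e^{-st}\Psi(s)\quad(s,t\ge0). \tag{2.1}
$$

For a Borel set $S$ let

$$
V(S)=\sup_{x\in\mathbb R^2}\int_S\frac{dy}{|x-y|}.
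$$

This set function is monotone and subadditive, and $V(S)\le2\sqrt{\pi|S|}$. If $S$ lies in a square of side $L$, then $|S|\le\sqrt2\,L\,V(S)$.

### 2.2. The elastic energy

Unless stated otherwise, $E^*=1$. Put $\mathcal D(v)=\mathcal D(v,\mathbb R^2)$ and $\dot H^{1/2}=\{v\in L^4(\mathbb R^2):\mathcal D(v)<\infty\}$. The energy is superadditive over disjoint regions and does not increase under truncation. We use the fractional Poincaré inequality, the extension and compact embedding theorems, and the Sobolev inequalities

$$
\|v\|_{L^4}^2\le C\mathcal D(v)\quad(v\in\dot H^{1/2}),\qquad
\|v\|^2_{L^4(B_r)}\le C\Big(\mathcal D(v,B_r)+\frac1r\int_{B_r}v^2\Big); \tag{2.2}
$$

see [DPV]. The following trace inequality is of a classical type [Ma].

**Lemma 2.1.** *For every square $Q$, every Borel set $S\subset Q$ and every $f\in H^{1/2}(Q)$,*

$$
\int_S|f-(f)_Q|^2\le C\,V(S)\,\mathcal D(f,Q).
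$$

*Proof.* By scaling, let $Q$ be a unit square. The Poincaré inequality and the extension theorem give $f-(f)_Q=(-\Delta)^{-1/4}G$ on $Q$, with $\|G\|_{L^2(\mathbb R^2)}^2\le C\mathcal D(f,Q)$. For $T=\mathbf 1_S(-\Delta)^{-1/4}$, the operator $TT^*$ has kernel $c|x-y|^{-1}$ on $S\times S$. Schur's test gives $\|T\|^2\le cV(S)$. ∎

**Lemma 2.2.** *Let $r_k\to\infty$, and let continuous functions $\xi_k$ converge locally uniformly to $\xi$. Suppose that $v_k\ge\xi_k$ in $B_{r_k}$ and that $\mathcal D(v_k,B_{r_k})+r_k^{-1}\int_{B_{r_k}}v_k^2$ is bounded. Then a subsequence converges a.e. to some $v\in\dot H^{1/2}$ with $v\ge\xi$. Along it, for every bounded $B$,*

$$
\mathcal D(v)\le\liminf\mathcal D(v_k,B_{r_k}),\qquad |\{v=\xi\}\cap B|\ge\limsup|\{v_k=\xi_k\}\cap B|.
$$

*Proof.* By (2.2) the $L^4$ norms are bounded, so the compact embedding gives the subsequence. Both inequalities follow from Fatou's lemma. For the second, note that almost every point lying in infinitely many of the sets $\{v_k=\xi_k\}$ lies in $\{v=\xi\}$. ∎

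The same argument shows that the extremal values used below are semicontinuous in the obstacle, or are monotone limits of such values. They are therefore measurable.

### 2.3. Probabilistic tools

Let $\Sigma$ be a sum of $[0,1]$-valued variables that can be split into $\chi$ classes, each consisting of independent variables. Put $\mu=\mathbb E\Sigma$. Hölder's inequality gives

$$
\mathbb E e^{\theta\Sigma}\le\exp\big(\chi^{-1}(e^{\chi\theta}-1)\mu\big),\qquad\theta\in\mathbb R. \tag{2.3}
$$

Hence (cf. [Ja]), for $s>0$,

$$
\mathbb P(\Sigma\ge s)\le(e\mu/s)^{s/\chi},\qquad
\mathbb P(|\Sigma-\mu|\ge s)\le2\exp\Big(-\frac{s^2}{3\chi(\mu+s)}\Big). \tag{2.4}
$$

Let $B_H$ be the centered continuous Gaussian field on $\mathbb R^2$ with $B_H(0)=0$ and $\mathbb E|B_H(y)-B_H(y')|^2=|y-y'|^{2H}$. Set

$$
\zeta(y)=B_H(y)-\tfrac12|y|^{2H}.
$$

Almost surely $\zeta(y)\sim-\frac12|y|^{2H}$ at infinity. Throughout, $X$ is a standard exponential variable independent of $\zeta$. For a translation-invariant functional $F$ of continuous functions $\xi$, define

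$$
\langle F\rangle=\int_{\mathbb R}\mathbb E\left[\frac{F(t+\zeta)}{\int_{\mathbb R^2}e^{\zeta}}\right]e^{-t}\,dt,\qquad \langle F;\Gamma\rangle=\langle F\mathbf 1_\Gamma\rangle .
$$

The next identity is a Palm formula for this measure; compare [KSH, DY].

**Lemma 2.3.** *For every measurable functional $G\ge0$,*

$$
\Big\langle\int_{\mathbb R^2}G(\xi(z+\cdot))\,dz\Big\rangle=\int_{\mathbb R}\mathbb E\,G(t+\zeta)\,e^{-t}dt. \tag{2.5}
$$

*In particular, if $F\ge0$ is translation invariant and $M\geq0$, then with $\xi^M=X-M+\zeta$,*

$$
e^M\,\mathbb E\left[\frac{F(\xi^M)}{|\{\xi^M>-M\}|}\right]=\langle F;\ \sup\xi>-M\rangle. \tag{2.6}
$$

*Proof.* Denote the right-hand side of (2.5) by $\nu[G]$. By the Cameron–Martin formula, under the weight $e^{\zeta(z)}$ the field $\zeta(z+\cdot)-\zeta(z)$ has the law of $\zeta$. The substitution $t'=t+\zeta(z)$ then shows that $\nu$ is translation invariant.

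We have $\langle F\rangle=\nu[pF]$ with $p(\xi)=e^{\xi(0)}/\int e^\xi$, and the translates of $p$ integrate to one. Fubini's theorem gives (2.5). For (2.6), take $G=F\,\mathbf 1_{\{\xi(0)>-M\}}/|\{\xi>-M\}|$. ∎

## 3. Statement of the main result

### 3.1. Assumptions

- **(H1)** $h$ is a centered stationary Gaussian field on $\mathbb R^2$, with continuous paths and variance $\sigma^2>0$.
- **(H2)** $\mathbb E|h(x)-h(0)|^2\sim\sigma^2|x/\ell|^{2H}$ as $x\to0$, for some $\ell>0$ and $H\in(1/2,1]$.
- **(H3)** The covariance $R(x)=\mathbb E[h(0)h(x)]$ vanishes for $|x|\ge r_0$.

Examples are convolutions of white noise with $|x|^{H-1}\varphi(x)$, where $\varphi\in C_c^\infty$ is radial and equals one near the origin. For $H\le1/2$ the elastic energy of complete contact is infinite.

### 3.2. The functionals

Call $u$ *admissible* in a square $Q$ if $u\in H^{1/2}(Q)$ and $u\ge h$ a.e. in $Q$. Its contact set is $K_u=\{x\in Q:u(x)=h(x)\}$. Let

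$$
\mathcal G_w(Q)=\sup\{w|K_u|-\mathcal D(u,Q):u\text{ admissible in }Q\}.
$$

Large constants are admissible, so $0\le\mathcal G_w(Q)\le w|Q|$. Moreover $\mathcal G_w$ is subadditive. Hence the limit

$$
w_{\rm eff}(w)=\lim_{\Lambda\to\infty}\Lambda^{-2}\,\mathbb E\,\mathcal G_w(Q_\Lambda)
$$

exists. With $E^*=1$, the energy of a single summit $\xi$ and its average are

$$
\mathcal E_\omega(\xi)=\inf\{\mathcal D(v)-\omega|\{v=\xi\}|:\ v\in\dot H^{1/2},\ v\ge\xi\},\qquad g(\omega)=\langle\mathcal E_\omega\rangle .
$$

### 3.3. The main result

**Theorem 3.1 (Weak-adhesion law).** *The function $g$ is finite and concave on $[0,\infty)$ and has exactly one zero $\omega_H$, which is positive. Under (H1)–(H3), for every $E^*>0$,*

$$
\lim_{w\downarrow0}\left(\frac{w\,\ell}{E^*\sigma^2}\right)^{\gamma}\log\frac{w_{\rm eff}(w)}{w}=-\frac{\omega_H^{\gamma}}2,\qquad\gamma=\frac{2H}{2H-1}.
$$

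Measuring heights in units of $\sigma$ and lengths in units of $\ell$ replaces $w$ by $w\ell/(E^*\sigma^2)$. In all proofs we therefore take $E^*=\sigma=\ell=1$.

**Remark 3.2 (A rough punch on the whole half-space).** One may charge the full energy $\mathcal D(u,\mathbb R^2)$ and leave the value of $u$ at infinity free. This describes a punch with face $Q_\Lambda$ under zero load, and it gives the same $w_{\rm eff}$.

Indeed, let $T=\max_{\overline Q_\Lambda}|h|$ and truncate $u$ from above at $T$. Let $\varphi$ be a $1$-Lipschitz cutoff that vanishes outside $Q_\Lambda$ and equals one at distance at least $1$ from the complement. Then $\tilde u=T+\varphi(u-T)$ is admissible and loses $O(\Lambda)$ contact area. Moreover

$$
\mathcal D(\tilde u)^{1/2}\le\mathcal D(u,Q_\Lambda)^{1/2}+2T\,\mathcal D(\varphi)^{1/2}.
$$

Since $\mathcal D(\varphi)=O(\Lambda\log\Lambda)$ and $\mathbb ET^2=O(\log\Lambda)$, the expected gain changes by $o(\Lambda^2)$.

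**Remark 3.3 (Contact area).** Every maximizer satisfies $\mathcal G_w/w\le|K_u|\le\mathcal G_{(1+\delta)w}/(\delta w)$ for all $\delta>0$. The equilibrium contact fraction thus has the same logarithmic asymptotics as $w_{\rm eff}/w$.

### 3.4. The case of differentiable surfaces

**Theorem 3.4 (Explicit constant).** *We have $\omega_1=\eta^{3/2}/(2\pi)$, where $\eta$ is the unique positive solution of*

$$
\int_{\beta_0}^\infty\beta^3(2\beta^3-3)(4\beta^3-1)\,e^{-\eta(\beta^4-\beta)}\,d\beta=0,\qquad\beta_0^3=\frac{5-\sqrt{10}}4. \tag{3.1}
$$

**Remark 3.5 (Comparison with Fuller and Tabor).** Numerical quadrature, which is not used in any proof, gives $\eta\approx1.35$ and $\omega_1\approx0.25$. For $H=1$, Theorem 3.1 reads

$$
\log\frac{w_{\rm eff}}w\sim-\frac{\omega_1^2}4\,\frac{E^{*2}\;\mathbb E h^2\;\mathbb E|\nabla h|^2}{w^2}.
$$

The root mean square curvature does not appear. For asperities of fixed radius, the JKR length is proportional to $w^{2/3}$, and the balance of Section 1.3 gives $\exp(-cw^{-4/3})$. The difference arises because the curvature of a high Gaussian summit is proportional to its height.

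## 4. Auxiliary results

### 4.1. Isolated clusters

Fix an integer $W\ge3$. For large $a$ and $\lambda\in[a,a+W]$ put

$$
\rho=e^{a^2/5},\qquad q=\lambda^{-1/H},\qquad\xi_x(y)=\lambda\big(h(x+qy)-\lambda\big),
$$

and let $A_d=\{h>\lambda-d/\lambda\}$ for $0\le d\le2\lambda$.

For $d\ge1$, a *$d$-cluster* is a nonempty set $A\subset A_d$ such that

$$
\operatorname{diam}A\le q\,d^{3/2},\qquad\operatorname{dist}(A,A_d\setminus A)\ge\rho .
$$

Distinct $d$-clusters are at distance at least $\rho$ from each other. We denote their union by $G_d$. The following Gaussian estimates are proved in the Appendix.

**Lemma 4.1.** *Uniformly in $\lambda\in[a,a+W]$, the following hold.*

*(a) For large $a$, all $d\in[0,2\lambda]$ and all $k\ge1/2$,*

$$
\mathbb P\big(A_d\cap B_{2\rho}\not\subset B_{kq}\,\big|\,0\in A_d\big)\le Ce^{-ck^{2H}}+e^{-a^2/11}.
$$

*Likewise, $\mathbb P(\{X+\zeta>0\}\not\subset B_k)\le Ce^{-ck^{2H}}$.*

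*(b) Fix $M\ge0$ and $\beta\in(1/2,H)$. Conditionally on $0\in A_M$, the field $\xi_0$ converges in law to $X-M+\zeta$ in $C^\beta_{\rm loc}$ as $a\to\infty$.*

By (2.1), $\mathbb P(0\in A_d)\le Ce^d\Psi(\lambda)$. Taking $k=d^{3/2}/2$ in (a), we obtain

$$
\mathbb P(0\in A_d\setminus G_d)\le\Psi(\lambda)\big(Ce^{-cd^{3/2}}+e^{-a^2/12}\big),\qquad1\le d\le2\lambda. \tag{4.1}
$$

Define

$$
\Gamma_M=\{\xi:\ \sup\xi>-M,\ \operatorname{diam}\{\xi\ge-M\}<M^{3/2}\}.
$$

By the growth of $\zeta$, almost every path $t+\zeta$ belongs to $\Gamma_M$ for all large $M$.

**Lemma 4.2.** *Fix $M\ge1$. Every sequence of pairs $(a,\lambda)$ with $a\to\infty$ has a subsequence along which the fields conditioned on $0\in A_M$ can be coupled so that, almost surely:*

1. *$\xi_0\to\xi$ in $C^\beta_{\rm loc}$, where $\xi$ has the law of $X-M+\zeta$;*
2. *the sets $\{\xi_0>-M\}\cap B_{2\rho/q}$ stay in a fixed disc, and their areas tend to $|\{\xi>-M\}|$;*
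3. *if $\xi\in\Gamma_M$, then eventually $0\in G_M$.*

*Proof.* The radii of the sets in item 2 are tight by Lemma 4.1(a). Apply Skorokhod's theorem jointly to these radii and to $\xi_0$. The areas converge because $|\{\xi=-M\}|=0$ almost surely. All limit points of the sets lie in $\{\xi\ge-M\}$, which gives item 3. ∎

### 4.2. The cell formula

**Lemma 4.3.** *(a) With $F_0=(h-\lambda)_+$,*

$$
\lim_{\lambda\to\infty}\frac{q\lambda^2}{16\pi\,\Psi(\lambda)}\int_{\mathbb R^2}\frac{\mathbb E|F_0(x)-F_0(0)|^2}{|x|^3}\,dx=\langle\mathcal D(\xi_+)\rangle<\infty .
$$

*(b) We have $\langle|\mathcal E_\omega|\rangle<\infty$ for all $\omega\geq0$, and $g$ is concave. There is $\omega_H\in(0,\infty)$ such that $g>0$ on $[0,\omega_H)$ and $g<0$ on $(\omega_H,\infty)$.*

*Proof.* (a) Put $\phi_\lambda(y)=\lambda^2\,\mathbb E|F_0(qy)-F_0(0)|^2/\Psi(\lambda)$. Expand $(\cdot-\lambda)_+$ in Hermite polynomials and use $1-R^k\le k(1-R)$. This gives

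$$
\mathbb E|F_0(x)-F_0(0)|^2\le2(1-R(x))\,\Psi(\lambda).
$$

The left-hand side is also at most $2\mathbb EF_0(0)^2\le4\Psi(\lambda)/\lambda^2$, by (2.1). Hence $\phi_\lambda(y)\le C\min\{|y|^{2H},1\}$. This bound is integrable against $|y|^{-3}$ because $H>1/2$.

By symmetry,

$$
\phi_\lambda(y)=2\,\mathbb E\big[(\xi_0(0)-\xi_0(y)_+)_+^2\,\big|\,0\in A_0\big].
$$

The variable in brackets is at most $\xi_0(0)^2$, which is uniformly integrable by (2.1). By Lemma 4.1(b) and dominated convergence, the limit in (a) equals $\mathbb EG(X+\zeta)$, where

$$
G(\xi)=\frac1{8\pi}\int(\xi_+(0)-\xi_+(y))_+^2\,|y|^{-3}dy .
$$

By (2.5) this is $\langle\mathcal D(\xi_+)\rangle$.

(b) The competitor $v=\xi_+$ gives $\mathcal E_\omega\le\mathcal D(\xi_+)-\omega|\{\xi>0\}|$. By (2.5), $\langle|\{\xi>0\}|\rangle=1$. Thus $\langle\mathcal E_\omega^+\rangle<\infty$, and $g(\omega)<0$ for large $\omega$.

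To bound the negative part, let $S_d=\{\xi>-d\}$ for $d=M,2M,4M,\dots$ At contact points in $S_d\setminus S_{d/2}$ we have $|v|\ge d/2$. If $\operatorname{diam}S_d\le d^{3/2}$, then by (2.2) the area of these points is at most

$$
C|S_d|^{1/2}d^{-2}\mathcal D(v)\le Cd^{-1/2}\mathcal D(v).
$$

For $M=M(\omega)$ large, it follows that

$$
\mathcal E_\omega^-\le\omega|S_M|+\omega\sum_d|S_d|\,\mathbf 1_{\{\operatorname{diam}S_d>d^{3/2}\}} .
$$

By (2.5) and Lemma 4.1(a), $\langle\mathcal E_\omega^-\rangle\le\omega e^M+C\omega\sum_de^{d-cd^{3/2}}<\infty$.

Finally, $g$ is concave because $\mathcal E_\omega$ is an infimum of affine functions of $\omega$. Also $g(0)>0$, because $\mathcal E_0(\xi)\ge c\|\xi_+\|_{L^4}^2$. The claim follows. ∎

### 4.3. Contact below the surrounding summits

**Lemma 4.4.** *There is $C_0$ with the following property. If $Q$ has side $L$ and $L\Psi(b)\ge C_0$, then with probability at least $1-\exp(-cL^2\Psi(b))$,*

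$$
|S\cap\{u\le b-\delta\}|\le C\delta^{-2}\,V(S)\,\mathcal D(u,Q) \tag{4.2}
$$

*for all admissible $u$, all $\delta>0$ and all Borel $S\subset Q$.*

*Proof.* Divide $Q$ into $n^2$ equal squares $Q'$, with $n=\lfloor\sqrt L\rfloor$. Call $Q$ *$b$-filled* if $|\{h\ge b\}\cap Q'|\ge1$ for at least half of them.

Each $Q'$ has area at least $L$. By (H3) and the second bound in (2.4), it fails this condition with probability at most $2e^{-cL\Psi(b)}$. For $C_0$ large, the squares $Q'$ fall into four classes of independent squares. The first bound in (2.4) then shows that $Q$ is $b$-filled with the stated probability.

Suppose that $Q$ is $b$-filled, and let $f=(b-u)_+$. In at least half of the $Q'$, the function $f$ vanishes on a set of area one. In each of these, Lemma 2.1 gives $(f)_{Q'}^2\le C\mathcal D(f,Q')$. Summing over them and applying Lemma 2.1 with $S=Q$,

$$
n^2(f)_Q^2\le C\mathcal D(f,Q)+\frac CL\int_Q|f-(f)_Q|^2\le C\mathcal D(f,Q).
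$$

Since $|S|\le\sqrt2LV(S)$, another use of Lemma 2.1 gives $\int_Sf^2\le CV(S)\mathcal D(u,Q)$. This implies (4.2). ∎

**Lemma 4.5.** *There is $C_1$ such that, for every square $Q$ of side $L\ge1$, every $b\in[-\infty,\infty)$ and every $\kappa\ge1$,*

$$
\mathbb E\exp\big(\kappa V(Q\cap\{h\ge b\})\big)\le L^2\exp\big(C_1\kappa+e^{C_1\kappa}L\Psi(b)\big).
$$

*Proof.* Tile $Q$ by equal squares $Q_j$ with side in $[1,2]$, and let $Y_j$ be the fraction of $Q_j$ on which $h\ge b$. Put $c_{ij}=(1+\operatorname{dist}(Q_i,Q_j))^{-1}$. Then

$$
V(Q\cap\{h\ge b\})\le C+C\max_i\sum_jc_{ij}Y_j,\qquad\sum_jc_{ij}\le CL .
$$

Apply (2.3) for each $i$ and sum over $i$. ∎

We say that a random set $S$ has *cost* $\alpha$ with *defect* $p$ if there are random variables $\mathcal R_\Lambda\ge0$ with $\limsup_{\Lambda\to\infty}\Lambda^{-2}\mathbb E\mathcal R_\Lambda\le p$ such that, almost surely,

$$
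w|K_u\cap S|\le\alpha\,\mathcal D(u,Q_\Lambda)+w\mathcal R_\Lambda\qquad\text{for all }u\text{ admissible in }Q_\Lambda .
$$

Costs and defects add under unions. When we use a fixed tiling of the plane, the squares that meet $\partial Q_\Lambda$ have total area $O(\Lambda)$, so they do not affect the defect.

**Lemma 4.6 (Rare plateaus).** *Fix $N\in\mathbb N$, and let $w$ be small, depending only on $N$ and the law of $h$. Let $b\ge1$, $\kappa>0$ and $\max\{1,r_0\}\le L\le e^{b^2}$. For each square $Q$ of a tiling of side $L$, let $T_Q\subset Q\cap\{h\le b\}$ be determined by $h|_Q$, and assume that*

$$
\mathbb Ee^{\kappa V(T_Q)}\le1+\exp(-b^2w^{-1/2}). \tag{4.3}
$$

*Then $T=\bigcup_QT_Q$ has cost $C_N\kappa^{-1}w^{1/4}$ with defect $\exp(-w^{-N})$.*

*Proof.* We describe one step of an iteration. Assume (4.3) with $\theta\kappa$ in place of $\kappa$, where $8^{-4N}\le\theta\le1$. Set $b'=bw^{-1/8}$, and group the tiles into squares $Q'$ whose side $L'\in[e^{b'^2}/2,e^{b'^2}]$ is a multiple of $L$.

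Let $Z=V(T\cap Q')$, so that $Z\le\sum_{Q\subset Q'}V(T_Q)$. The tiles fall into four classes of independent tiles. By Hölder's inequality,

$$
\mathbb Ee^{\theta\kappa Z/4}\le\exp\big(L'^2e^{-b^2w^{-1/2}}\big)\le2 .
$$

Call $Q'$ bad if $\kappa Z>b'^2w^{-3/4}$ or if $Q'$ is not $b'$-filled. By Markov's inequality and Lemma 4.4,

$$
\mathbb P(Q'\text{ bad})\le2e^{-\theta b'^2w^{-3/4}/4}+\exp(-e^{b'^2})\le\tfrac12e^{-2b'^2w^{-1/2}}. \tag{4.4}
$$

If $Q'$ is not bad, then (4.2) at level $b'$, with $\delta=b'/2$, gives

$$
w|K_u\cap T\cap Q'|\le C\kappa^{-1}w^{1/4}\,\mathcal D(u,Q').
$$

Put $T'_{Q'}=T\cap Q'$ if $Q'$ is bad, and $T'_{Q'}=\emptyset$ otherwise. By the Cauchy–Schwarz inequality and (4.4),

$$
\mathbb Ee^{\theta\kappa V(T'_{Q'})/8}\le1+e^{-b'^2w^{-1/2}} .
$$

So $T'$ satisfies the assumptions with $(b',L',\theta/8)$ in place of $(b,L,\theta)$.

Start from $\theta=1$ and perform $4N$ steps. At the last one, $b'^2\ge w^{-N}$. By (4.4), the set that remains has expected density at most $\exp(-w^{-N})$. ∎

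**Proposition 4.7 (Low levels).** *Fix $A>0$ and $N\in\mathbb N$. For small $w$, the set $\{h\le A\sqrt{\log(1/w)}\}$ has cost $C_{A,N}w^{1/4}$ with defect $C_A\exp(-w^{-N})$.*

*Proof.* Define $b_k$ by $\Psi(b_k)=w^{k/8}$, so that $b_0=-\infty$. By (2.1), the given set is covered by the sets $S_k=\{b_k\le h\le b_{k+1}\}$ with $0\le k\le C_A$.

Fix such a $k$, and tile the plane by squares of side $L=w^{-(k+5)/8}$. Then

$$
L\Psi(b_k)=w^{-5/8},\qquad L\Psi(b_{k+1}+1)=w^{-1/2+o(1)} .
$$

Call $Q$ bad if $V(S_k\cap Q)>w^{-3/4}$ or if $Q$ is not $(b_{k+1}+1)$-filled. Lemma 4.5 gives $\mathbb Ee^{2V(S_k\cap Q)}\le\exp(Cw^{-5/8})$. Together with Lemma 4.4, this yields $\mathbb P(Q\text{ bad})\le\exp(-w^{-3/4})$.

In the other squares, (4.2) with $\delta=1$ gives

$$
w|K_u\cap S_k\cap Q|\le Cw^{1/4}\mathcal D(u,Q).
$$

Let $T_Q=S_k\cap Q$ for bad $Q$, and $T_Q=\emptyset$ otherwise. By the Cauchy–Schwarz inequality, $\mathbb Ee^{V(T_Q)}\le1+\exp(-w^{-3/4}/3)$. Lemma 4.6 now applies with $\kappa=1$ and $b=C_A\sqrt{\log(1/w)}$. ∎

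### 4.4. The sharp inequality in one window

Write $u_a=\min\{\max\{u,a\},a+W\}$.

**Proposition 4.8.** *Fix $\omega\in(0,\omega_H)$, $\varepsilon\in(0,1)$ and $W\ge3$. There are $a_0,w_0>0$ such that the following holds whenever*

$$
a\ge a_0,\qquad w\le w_0,\qquad w(a+W)^{2-1/H}\le\omega .
$$

*Let $Q$ be a square of side $L=e^{a^2/3}$. Outside an event of probability at most $\exp(-e^{a^2/13})$, the bound $V(Q\cap\{h\ge a\})\le w^{-3/4}$ implies*

$$
w\,|K_u\cap\{a\le h\le a+W-2\}|\le(1+C\varepsilon)\,\mathcal D(u_a,Q)
$$

*for every $u$ admissible in $Q$.*

*Proof.* Let $M\geq1$ be a constant, to be chosen at the end. The level $\lambda$ ranges over the points of $a+e^{-a^2}\mathbb Z$ in $[a,a+W]$. The depth $d$ ranges over the numbers $2^jM\le2\lambda$, $j\ge0$. All terms $o(1)$ refer to $a\to\infty$ and are uniform in $\lambda$. Note that

$$
w\le\frac{\omega}{q\lambda^2},\qquad L^2\Psi(\lambda)=e^{a^2/6+O(a)}. \tag{4.5}
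$$

**Step 1. The mean energy of a cluster.** For $x$ in an $M$-cluster $A$, define

$$
\mathcal E^\lambda(x)=\inf_v\Big\{\mathcal D(v,B_{1/q})+\varepsilon q\int_{B_{1/q}}v^2-\omega\,\big|\{v=\xi_x\ge-M\}\cap B_{1/q}\big|\Big\},
$$

where $v\ge\min\{\xi_x,\lambda\}$ in $B_{1/q}$. Put

$$
Y(x)=\min\{q^2\mathcal E^\lambda(x)/|A|,\ a\},
$$

and $Y=0$ outside $G_M$. Almost surely the level set $\{h=\lambda-M/\lambda\}$ is null, so $-\omega\le Y\le a$.

Consider the coupling of Lemma 4.2. Along the indices for which $0\in G_M$, Lemma 2.2 gives $\liminf\mathcal E^\lambda(0)\ge\mathcal E_\omega(\xi)$, since the contact sets stay bounded. Therefore

$$
\liminf Y(0)\ge\frac{\mathcal E_\omega^+(\xi)\mathbf 1_{\Gamma_M}(\xi)-\mathcal E_\omega^-(\xi)}{|\{\xi>-M\}|}.
$$

Moreover $\mathbb P(0\in A_M)/\Psi(\lambda)\to e^M$. Fatou's lemma and (2.6) yield

$$
\mathbb EY(0)\ge(g_M-o(1))\Psi(\lambda),\qquad g_M:=\langle\mathcal E_\omega^+;\Gamma_M\rangle-\langle\mathcal E_\omega^-\rangle . \tag{4.6}
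$$

By Lemma 4.3, $g_M\to g(\omega)>0$ as $M\to\infty$.

**Step 2. Typical squares.** Let $U_d$ be the union of those $d$-clusters whose $1$-neighborhood lies in $Q$. Consider the quantities

$$
|A_d\cap Q|,\qquad|U_d|,\qquad\int_{U_M}Y^\pm .
$$

Split the first over squares of side comparable to $1$, and the others over squares of side comparable to $\rho$. A square of the latter kind meets boundedly many clusters. So in every case the summands are at most $a^C$, and by (H3) they fall into boundedly many classes of independent variables. Each total mean is at most $e^{a^2/6+O(a)}$.

By (2.4), a deviation larger than $e^{a^2/8}$ has probability at most $\exp(-e^{a^2/12-O(a)})$. We take a union bound over $\lambda$ and $d$. The clusters excluded near $\partial Q$ change the means by at most $a^CL\Psi(a-2)\le1$.

Using (4.1), (4.5) and (4.6), we find that with probability at least $1-\exp(-e^{a^2/13})$, for all $\lambda$,

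$$
\sum_d|(A_d\cap Q)\setminus U_d|\le\big(Ce^{-cM^{3/2}}+o(1)\big)L^2\Psi(\lambda),\qquad
\int_{U_M}Y\ge(g_M-o(1))L^2\Psi(\lambda). \tag{4.7}
$$

The rest of the proof is deterministic.

**Step 3. Deep contact.** Write $f=u_a$, $\mathcal D=\mathcal D(f,Q)$ and $K=K_u\cap\{a\le h\le a+W-2\}$. Then $f=h$ on $K$. By Lemma 2.1 and the assumed bound on $V$,

$$
w\,|K\cap\{h\le(f)_Q-1\}|\le Cw^{1/4}\mathcal D. \tag{4.8}
$$

If $(f)_Q\ge a+W-1$, this proves the proposition. Otherwise, let $\lambda$ be the largest grid point not exceeding $(f)_Q$. The rest of $K$ lies in $\{h>\lambda-1\}$. It is therefore covered by $A_M$ and the layers $A_d\setminus A_{d/2}$ with $d\ge2M$.

Consider subsets of $Q$ of diameter at most $r\le a^2$, at mutual distance at least $\rho/2$. Their union satisfies

$$
V\le Cr+Cr^2L/\rho^2\le Cr. \tag{4.9}
$$

In particular $V(U_d)\le Cqd^{3/2}$. On $K\setminus A_{d/2}$ we have $(f)_Q-f\ge d/(2\lambda)$. Lemma 2.1 and (4.5) give

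$$
w\sum_{d\ge2M}|(K\cap U_d)\setminus A_{d/2}|\le Cw\sum_{d\geq 2M}\frac{\lambda^2}{d^2}\,qd^{3/2}\,\mathcal D\le C\omega M^{-1/2}\mathcal D. \tag{4.10}
$$

**Step 4. Contact in the top clusters.** Let $A\subset U_M$ be an $M$-cluster, and let $N_A$ be its $1$-neighborhood. For $x\in A$, the function $v=\lambda(f(x+q\,\cdot)-\lambda)$ is a competitor for $\mathcal E^\lambda(x)$, because $f\ge\min\{h,\lambda+1\}$. We undo the scaling, use (4.5), and average over $x\in A$. This gives

$$
\mathcal D(f,N_A)+\varepsilon\int_{N_A}(f-\lambda)^2-w|K\cap A|\ge\frac1{q\lambda^2}\int_AY .
$$

The sets $N_A$ are disjoint. By (4.9) and Lemma 2.1,

$$
\sum_A\int_{N_A}(f-\lambda)^2\le C\mathcal D+2L^2e^{-2a^2}.
$$

Sum over $A$, and add (4.8), (4.10) and the first estimate in (4.7). With the second estimate in (4.7), we obtain

$$
w|K|\le\big(1+C\varepsilon+C\omega M^{-1/2}+Cw^{1/4}\big)\mathcal D-\frac{L^2\Psi(\lambda)}{q\lambda^2}\Big(g_M-C\omega e^{-cM^{3/2}}-o(1)\Big).
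$$

Choose $M$ so that $\omega M^{-1/2}\le\varepsilon$ and $g_M>C\omega e^{-cM^{3/2}}$. Then take $a_0$ large and $w_0$ small. ∎

## 5. Proof of the main result

The assertions about $g$ in Theorem 3.1 were proved in Lemma 4.3. The limit follows from the next two propositions. The first bounds the energy of every configuration from below, and the second constructs a configuration that matches this bound. The section ends with the proof of Theorem 3.4.

**Proposition 5.1.** $\ \limsup_{w\downarrow0}w^\gamma\log w_{\rm eff}(w)\le-\omega_H^\gamma/2$.

*Proof.* Fix $\omega\in(0,\omega_H)$, $\delta>0$ and an integer $N>\gamma$. Choose $\varepsilon$ and $W$ so that $(1+C\varepsilon)W/(W-2)<1+\delta$, with $C$ as in Proposition 4.8. Set

$$
a_1=\sqrt{13N\log(1/w)},\qquad\lambda_w=(\omega/w)^{\gamma/2}.
$$

For small $w$, Proposition 4.8 applies to every integer $a\in[a_1,\lambda_w-W]$. Its exceptional probability is then at most $\exp(-w^{-N})$.

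For each such $a$, tile the plane by squares of side $e^{a^2/3}$. Let $Z=V(Q\cap\{h\ge a\})$. Put $T_Q=Q\cap\{a\le h\le a+W\}$ if $Z>w^{-3/4}$, and $T_Q=\emptyset$ otherwise. With $\kappa=a^2/(12C_1)$, Lemma 4.5 gives $\mathbb Ee^{2\kappa Z}\le e^{a^2}$. Hence

$$
\mathbb Ee^{\kappa V(T_Q)}\le1+e^{a^2-\kappa w^{-3/4}}\le1+e^{-(a+W)^2w^{-1/2}} .
$$

So Lemma 4.6 applies with $b=a+W$. Combining it with Proposition 4.8, we get, for all $u$ admissible in $Q_\Lambda$,

$$
w|K_u\cap\{a\le h\le a+W-2\}|\le(1+C\varepsilon)\mathcal D(u_a,Q_\Lambda)+\frac{C_Nw^{1/4}}{a^2}\mathcal D(u,Q_\Lambda)+w\mathcal R^a_\Lambda, \tag{5.1}
$$

where $\limsup_\Lambda\Lambda^{-2}\mathbb E\mathcal R^a_\Lambda\le2\exp(-w^{-N})$.

The windows with $a$ in one residue class modulo $W$ have disjoint interiors. Therefore

$$
\sum_a|u_a(x)-u_a(y)|^2\le W|u(x)-u(y)|^2 .
$$

On the other hand, each level in $[a_1+W,\lambda_w-W]$ belongs to at least $W-2$ of the intervals $[a,a+W-2]$.

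Sum (5.1) over $a$, divide by $W-2$, and use Proposition 4.7 for the levels below $a_1+W$. For small $w$, the set $\{h\le\lambda_w-W\}$ then has cost $1+\delta$ with defect $C_N\lambda_w\exp(-w^{-N})$. Its complement has density $\Psi(\lambda_w-W)$. Thus

$$
w_{\rm eff}\Big(\frac w{1+\delta}\Big)\le w\Psi(\lambda_w-W)+C_Nw\lambda_w\exp(-w^{-N}).
$$

Since $N>\gamma$, the upper limit in the statement is at most $-\frac12(\omega/(1+\delta))^\gamma$. Let $\delta\downarrow0$ and $\omega\uparrow\omega_H$. ∎

**Proposition 5.2.** $\ \liminf_{w\downarrow0}w^\gamma\log w_{\rm eff}(w)\ge-\omega_H^\gamma/2$.

*Proof.* Fix $\omega>\omega_H$ and $M\geq1$. Use the notation of Section 4.1 with $a=\lambda=(\omega/w)^{\gamma/2}$, so that $wq\lambda^2=\omega$. We start from the admissible function $\lambda+F_0$, where $F_0=(h-\lambda)_+$, and improve it near each $M$-cluster.

**Step 1. The gain at one cluster.** For $x$ in an $M$-cluster $A$, let

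$$
\Delta(x)=\sup_v\big\{\mathcal D(F_0\mathbf 1_A)-\mathcal D(v)+w|\{v=h-\lambda\}\cap B_1(x)|\big\}.
$$

Here $v$ vanishes outside $B_1(x)$, and inside it satisfies $v\ge h-\lambda$ and $|v-F_0|\le1$. The choice $v=F_0\mathbf 1_A$ shows that $\Delta\ge0$.

We claim that in the coupling of Lemma 4.2, on the event $\xi\in\Gamma_M$,

$$
\liminf q^{-1}\lambda^2\Delta(0)\ge\mathcal D(\xi_+)-\mathcal E_\omega(\xi). \tag{5.2}
$$

Take $v\in\dot H^{1/2}$ with $v\ge\xi$. After truncation we may assume $v\le\sup\xi_+$. Let $\varphi_k=\varphi(\cdot/k)$, where $\varphi\in C_c^\infty$ takes values in $[0,1]$ and equals one on $B_1$. Then $\varphi_kv\to v$ in $\dot H^{1/2}$, because multiplication by $\varphi_k$ is uniformly bounded on this space and $C_c^\infty$ is dense in it.

Fix $k$ so large that $\xi_0\le0$ in $B_{1/q}\setminus B_k$ along the sequence, and set

$$
v'=\varphi_k\,(v+\xi_0-\xi).
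$$

These functions are uniformly bounded and satisfy $v'\ge\xi_0$ in $B_{1/q}$. They equal $\xi_0$ on $\{v=\xi\}\cap B_k$. Since $\beta>1/2$, we also have $\mathcal D(v')\to\mathcal D(\varphi_kv)$.

Thus $\lambda^{-1}v'(\cdot/q)$ is eventually a competitor for $\Delta(0)$. By Fatou's lemma, $\liminf q^{-1}\lambda^2\mathcal D(F_0\mathbf 1_A)\ge\mathcal D(\xi_+)$. Letting $k\to\infty$ and optimizing over $v$ proves (5.2).

By Fatou's lemma and (2.6), with $A$ the cluster containing the origin,

$$
\liminf_{w\downarrow0}\frac{q\lambda^2}{\Psi(\lambda)}\,\mathbb E\Big[\frac{\Delta(0)}{|A|};\,0\in G_M\Big]\ge\langle\mathcal D(\xi_+)-\mathcal E_\omega;\Gamma_M\rangle. \tag{5.3}
$$

**Step 2. Gluing.** Consider the $M$-clusters $A\subset Q_\Lambda$ at distance at least $\rho$ from $\partial Q_\Lambda$. For each of them, choose $x_A\in A$ and a competitor $v_A$ whose gain is at least $|A|^{-1}\int_A\Delta$, up to an arbitrarily small error. Put

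$$
F=F_0+\sum_A(v_A-F_0\mathbf 1_A),\qquad u=\lambda+F .
$$

Then $u$ is admissible.

The discs $B_1(x_A)$ are at distance more than $\rho/2$ from each other and from the rest of the support of $F_0$. So the part of the energy with $|x-y|\le\rho/2$ is exactly additive over these pieces. The part with $|x-y|>\rho/2$ is at most $C/\rho$ times the squared $L^2$ norm. It follows that

$$
\mathcal D(F,Q_\Lambda)\le\mathcal D(F_0,Q_\Lambda)+\sum_A\big(\mathcal D(v_A)-\mathcal D(F_0\mathbf 1_A)\big)+\frac C\rho\int_{Q_\Lambda}\big(F_0^2+\mathbf 1_{\{\operatorname{dist}(\cdot,A_M)\le1\}}\big).
$$

By the Borell–TIS inequality [AT], the last term has expectation at most $\Lambda^2e^{-\lambda^2/5+O(\lambda)}\Psi(\lambda)$.

**Step 3. Conclusion.** Step 2 gives a pathwise lower bound for $\mathcal G_w(Q_\Lambda)$. Take expectations and let $\Lambda\to\infty$. By Lemma 4.3(a) and (5.3),

$$
\liminf_{w\downarrow0}\frac{q\lambda^2\,w_{\rm eff}(w)}{\Psi(\lambda)}\ge-\langle\mathcal D(\xi_+)\rangle+\langle\mathcal D(\xi_+)-\mathcal E_\omega;\Gamma_M\rangle .
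$$

As $M\to\infty$, the right-hand side tends to $-g(\omega)>0$. Hence $\log w_{\rm eff}\ge-(1+o(1))\lambda^2/2$. Let $\omega\downarrow\omega_H$. ∎

*Proof of Theorem 3.4.* For $H=1$ we have $\zeta(y)=\frac12|Z|^2-\frac12|y-Z|^2$, where $Z$ is a standard Gaussian vector. Therefore

$$
g(\omega)=\frac1{2\pi}\int_{\mathbb R}\mathcal E_\omega(P_t)\,e^{-t}dt,\qquad P_t(y)=t-\tfrac12|y|^2 .
$$

We show that the circular JKR contact is optimal among all contact sets, that is,

$$
\mathcal E_\omega(P_t)=\min_{b\ge\sqrt{t_+}}\Big\{t^2b-\tfrac23tb^3+\tfrac15b^5-\pi\omega b^2\Big\}. \tag{5.4}
$$

**Step 1. The JKR competitors.** A pressure $p\in L^{4/3}$ produces the displacement $u_p=\pi^{-1}|\cdot|^{-1}*p$. For $v\in\dot H^{1/2}$,

$$
\mathcal D(u_p+v)=\mathcal D(u_p)+\int pv+\mathcal D(v),\qquad\mathcal D(u_p)=\tfrac12\int pu_p . \tag{5.5}
$$

We use two classical solutions [Jo, Chapter 3].

- The Hertz pressure $p_b=\frac2\pi(b^2-|y|^2)_+^{1/2}$ produces a displacement $\Phi_b\ge P_{b^2}$, with equality on $B_b$.
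- The flat-punch pressure $\frac1\pi(b^2-|y|^2)^{-1/2}\mathbf 1_{B_b}$ produces a displacement $\psi_b\le1$, with equality on $B_b$.

For $b\ge\sqrt{t_+}$, the function $v_{t,b}=\Phi_b+(t-b^2)\psi_b$ satisfies $v_{t,b}\ge P_t$, with equality on $B_b$. We set $v_{t,0}=0$. By (5.5), $\mathcal D(v_{t,b})=t^2b-\frac23tb^3+\frac15b^5$. This proves "$\le$" in (5.4).

**Step 2. Symmetrization.** Let $v\in\dot H^{1/2}$ satisfy $v\ge P_t$. Take $r>0$ with $k:=r^2-t>0$, and define $b$ by $|\{v=P_t\}\cap B_r|=\pi b^2$.

The function $F=\Phi_r-v$ is at most $k$ on $B_r$, with equality at the contact points. Let $F^*$ be the symmetric decreasing rearrangement of $\min\{F_+,k\}$. The fractional Pólya–Szegő inequality [AL] gives $\mathcal D(F^*)\le\mathcal D(F)$. The Hardy–Littlewood inequality gives $\int p_rF^*\ge\int p_rF$.

By (5.5), the function $v^*=\Phi_r-F^*$ therefore has $\mathcal D(v^*)\le\mathcal D(v)$. Moreover $v^*\ge\Phi_r-k\ge P_t$, with equality on $B_b$.

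Let $b'=\max\{b,\sqrt{t_+}\}$, and let $p$ be the pressure of $v_{t,b'}$. It is supported in $B_{b'}$, and it is nonnegative if $b'>b$. In either case $\int p\,(v^*-v_{t,b'})\ge0$. So (5.5) gives $\mathcal D(v^*)\ge\mathcal D(v_{t,b'})$, and hence

$$
\mathcal D(v)-\pi\omega b^2\ge\mathcal D(v_{t,b'})-\pi\omega b'^2 .
$$

Letting $r\to\infty$ proves (5.4).

**Step 3. Evaluation.** Put $\eta=(2\pi\omega)^{2/3}$. The $b$-derivative of the expression in (5.4) is $(b^2-t)^2-2\pi\omega b$. Its interior local minima are parametrized by

$$
b=\eta^{1/2}\beta^2,\qquad t=\eta(\beta^4-\beta),\qquad\beta^3>\tfrac14 .
$$

The value at such a point is $\frac1{30}\eta^{5/2}\beta^4(16\beta^6-40\beta^3+15)$.

For $t\ge0$ this is the global minimum. For $t<0$ it competes with the value $0$ at $b=0$, and it is smaller exactly when $\beta>\beta_0$. Thus $\mathcal E_\omega(P_t)=0$ for $t\le\eta(\beta_0^4-\beta_0)$. For larger $t$,

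$$
\partial_t\mathcal E_\omega(P_t)=2tb-\tfrac23b^3=\tfrac23\eta^{3/2}\beta^3(2\beta^3-3).
$$

After an integration by parts, $g(\omega)$ is a positive multiple of the integral in (3.1). Uniqueness of the root follows from Lemma 4.3(b). ∎

## Appendix A.

*Proof of Lemma 4.1.* By (H3), $R(x)<1$ for $x\ne0$, since otherwise $R$ would be periodic in some direction. Together with (H2), this gives

$$
1-R(x)\le C|x|^{2H}\ \text{ on }\mathbb R^2,\qquad1-R(x)\ge c_1|x|^{2H}\ \text{ on }B_{r_0}.
$$

Write $h=h(0)R+\tilde h$. The field $\tilde h$ is independent of $h(0)$ and vanishes at the origin. The rescaled field $Z(y)=\lambda\tilde h(qy)$ satisfies $\mathbb E|Z(y)-Z(y')|^2\le C|y-y'|^{2H}$. By Dudley's bound [AT], $\mathbb E\sup_{B_r}Z\le Cr^H$.

(a) Let $s=\lambda-d/\lambda$, so that $s\geq\lambda-2$, and condition on $h(0)>s$. By (2.1), we have $\lambda(h(0)-s)\le c_1k^{2H}/4$ except with probability $e^{-ck^{2H}}$.

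Suppose this holds, and that $h(qy)>s$ for some $y$ with $k\le|y|<r_0/q$. Then

$$
Z(y)>\lambda h(0)\big(1-R(qy)\big)-\lambda\big(h(0)-s\big)\ge c_1|y|^{2H}/4 .
$$

The Borell–TIS inequality on the dyadic shells $2^jk\le|y|\le2^{j+1}k$ bounds the probability of this event by $Ce^{-ck^{2H}}$. The same argument, with $B_H$ in place of $Z$, proves the claim about $X+\zeta$.

Outside $B_{r_0}$, the field $h$ is independent of $h(0)$. Apply the Borell–TIS inequality on unit squares. The probability that $h$ exceeds $s$ in $B_{2\rho}\setminus B_{r_0}$ is then at most $C\rho^2e^{-(s-C)^2/2}\le e^{-a^2/11}$.

(b) We have

$$
\xi_0(y)=\lambda(h(0)-\lambda)-\lambda h(0)\big(1-R(qy)\big)+Z(y).
$$

Under the conditioning, the first term converges in law to $X-M$, by (2.1), and $h(0)/\lambda\to1$.

By (H2), $\lambda^2(1-R(qy))\to\frac12|y|^{2H}$. These functions are bounded in $C^{0,H}_{\rm loc}$, because $\sqrt{1-R}$ is even and subadditive. They therefore converge in $C^\beta_{\rm loc}$.

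Finally, the covariance of $Z$ is

$$
\lambda^2\big(R(q(y-y'))-R(qy)R(qy')\big)\longrightarrow\tfrac12\big(|y|^{2H}+|y'|^{2H}-|y-y'|^{2H}\big).
$$

Kolmogorov's criterion gives tightness in $C^\beta_{\rm loc}$, so $Z$ converges in law to $B_H$. ∎
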